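# $WZ$, $W\gamma$, $WW$ and $ZZ$ production in $e\gamma$ collisions with any number of like-helicity photons

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive closed formulas for the tree amplitudes of $e^-\gamma\to W^-Z\nu$, $W^-\gamma\nu$, $W^-W^+e^-$, $ZZe^-$, $W^-H\nu$ and $ZHe^-$ accompanied by any number of like-helicity photons. The leptons are massless. The $W$, $Z$ and Higgs masses are kept exactly, and the gauge-boson polarizations are arbitrary. The formulas show that three of the nine spin states of a massive boson pair are never produced, at any energy or angle, if spin is measured along a suitable lepton. This gives null tests of the standard model (SM) with polarized beams. We calculate the rate at which anomalous quartic couplings fill one of these states.

## I. Introduction

Laser back-scattering can supply a linear collider with a hard, circularly polarized photon beam [1]. Boson-pair production in the resulting $e\gamma$ collisions involves both the triple and the quartic gauge vertices, so it tests the cancellations required by electroweak gauge invariance.

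Cheung [2] calculated $W^-Z\nu$, $W^-\gamma\nu$, $W^-W^+e^-$ and $ZZe^-$ production as sums of 11, 9, 18 and 6 Feynman diagrams. He integrated them numerically and compared them with the $WH$ and $ZH$ signals. Éboli, González-García and Novaes [3] added anomalous quartic couplings. Numerical calculations at fixed, small multiplicity have since been automated, including the first electroweak corrections [4]. Analytic amplitudes are known for a fermion pair with two massive bosons and a few gluons, or with one massive boson and any number of gluons [5,6].

Less is known for an arbitrary number of photons, which also couple to the $W$. The closest work is that of Mahlon and Yan [7]. They obtained all-multiplicity electroweak amplitudes, including some with unlike photon helicities, in the high-energy limit where the boson masses are neglected. With exact masses, like-helicity formulas exist for a single massive pair of any spin [8] and for two massive quark pairs [9]. Ref. [10] describes the present position in massive QED. To our knowledge, there is no such formula for a lepton pair with two massive electroweak bosons.

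Here we obtain one for each of the processes

$$
e^-\gamma\to\{\,W^-Z\nu,\ \ W^-\gamma\nu,\ \ W^-W^+e^-,\ \ ZZe^-,\ \ W^-H\nu,\ \ ZHe^-\,\}+(n-1)\,\gamma \tag{1}
$$

and every $n$. The beam photon and the $n-1$ additional photons have equal helicity when all are counted as outgoing. All other spins are arbitrary. The case $n=1$ gives every helicity amplitude of Ref. [2] at $m_e=0$.

The method builds on several known ideas:

- Like-helicity quanta are generated by a self-dual background [11].
- Spinor and vector fields in such a background reduce to scalars [12,7].
- Massive vector bosons admit a chiral formulation [13,8].
- An off-shell momentum can be assigned a spinor, as in the rules of Cachazo, Svrček and Witten, which have been extended to broken gauge theories [14].

Section II sets up the calculation, Sec. III gives the amplitudes and their consequences, and Sec. IV concludes. The proofs are in the Appendix.

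## II. Calculations

### A. Photon field

All momenta and charges are outgoing, and the metric is $(+,-,-,-)$. A vector standing next to a spinor is contracted with $\gamma^\mu$. For null momenta, $k=|k\rangle[k|+|k]\langle k|$ and $\langle ij\rangle[ji]=2k_i\cdot k_j$.

The photons $k_1,\dots,k_n$ have positive helicity, which corresponds to beam helicity $\lambda_\gamma=-1$. We collect them in the field

$$
e\mathcal A_\mu=\sum_{i=1}^n z_i\,\frac{\langle r|\gamma_\mu|i]}{2\langle ri\rangle},\qquad z_i=t_i\,e^{ik_i\cdot x},\qquad t_i^2=0 . \tag{2}
$$

The $t_i$ commute, and the choice of the spinor $|r\rangle$ is called "gauge $r$". The $n$-photon amplitude is $(\sqrt2e)^n$ times the coefficient of $t_1\cdots t_n$ in the amplitude of the remaining particles in this field.

For a set $I$ of photons let $K_I=\sum_{i\in I}k_i$. We need two kinds of scalar factor. The first is

$$
\sigma_i(s,r)=\frac{\langle sr\rangle}{\langle si\rangle\langle ir\rangle},\qquad
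E_{xy}(I;r)=\prod_{i\in I}\big[Q_x\sigma_i(x,r)+Q_y\sigma_i(y,r)\big], \tag{3}
$$

where the legs $x,y$ have charges $Q_x,Q_y$ and spinors $|x\rangle,|y\rangle$. The second is the emission factor of a charged scalar [7,8],

$$
w^r_{Q,m}(p;I)=\sum_{(i_1,\dots,i_l)}\ \prod_{j=1}^{l}\frac{Q\,\langle r|\ell_j|i_j]}{\langle r\,i_j\rangle\,(m^2-\ell_j^2)},\qquad \ell_j=p+k_{i_1}+\dots+k_{i_j}. \tag{4}
$$

The sum runs over the orderings of $I$. Both $E$ and $w$ equal 1 for the empty set.

### B. Subprocesses

Let $a$ and $b$ be the leptons of negative and positive outgoing helicity, and let $c$ and $d$ be the bosons. As in Ref. [15], we describe the polarization of $c$ by an arbitrary spinor $|c\rangle$:

$$
\epsilon_c^\mu=N_c\,\langle c|\gamma^\mu p_c|c\rangle,\qquad N_c^{-1}=\sqrt2\,\langle c|p_c|c] . \tag{5}
$$

In the boson rest frame this state has spin $-1$ along the null direction defined by $|c\rangle$. Such states span all three polarizations. The same notation applies to $d$.

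For photon sets $B,C,D$ we write

$$
\begin{gathered}
q=p_a+p_b,\qquad P_X=q+K_B,\qquad P_c=p_c+K_C,\qquad P_d=p_d+K_D,\\
w_c(C)=w^c_{Q_c,m_c}(p_c;C),\qquad w_d(D)=w^d_{Q_d,m_d}(p_d;D).
\end{gathered}
$$

For an exchanged boson $X=W,Z,\gamma$ we define

$$
u(B)=\prod_{i\in B}Q_b\,\sigma_i(b,a),\qquad
v_X(B)=\sum_{B'\subseteq B}\frac{u(B')\;w^a_{Q_a+Q_b,\,m_X}(q+K_{B'};B\setminus B')}{m_X^2-(q+K_{B'})^2}. \tag{6}
$$

Let $g_Z=g/\cos\theta_{\rm w}$ and $x_{\rm w}=\sin^2\theta_{\rm w}$, and let $g_f=g_Z(T_{3f}-Q_fx_{\rm w})$ be the $Z$ coupling of the lepton field $f$. When $a$ is the final lepton, the coupling factors are:

| $c,d$ | Beam electron | $\kappa_{cd}$ | $\kappa_{dc}$ | $\kappa_X$ |
|---|---|---|---|---|
| $W^-,Z$ | L | $gg_e/\sqrt2$ | $gg_\nu/\sqrt2$ | $\kappa_W=-g^2\cos\theta_{\rm w}/\sqrt2$ |
| $W^-,\gamma$ | L | $-ge/\sqrt2$ | 0 | $\kappa_W=-ge/\sqrt2$ |
| $W^-,W^+$ | L | 0 | $g^2/2$ | $\kappa_Z=e^2-g^2/2,\ \ \kappa_\gamma=-e^2$ |
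| $W^-,W^+$ | R | 0 | 0 | $\kappa_Z=e^2,\ \ \kappa_\gamma=-e^2$ |
| $Z,Z$ | L, R | $g_e^2$ | $g_e^2$ | 0 |

When $a$ is the beam electron, charge conjugation of the lepton line interchanges $\kappa_{cd}$ with $\kappa_{dc}$ and reverses the sign of $\kappa_X$.

The amplitudes for $\lambda_\gamma=+1$ follow by parity. One interchanges angle and square brackets and keeps the couplings of the physical electron. In every case, therefore, $a$ is the final lepton if $\lambda_e\lambda_\gamma>0$ and the beam electron if $\lambda_e\lambda_\gamma<0$, where $\lambda_e$ is the helicity of the beam electron.

## III. Results and Discussion

For every $n$, the gauge-boson pair amplitudes are, up to an overall phase,

$$
\mathcal M=(\sqrt2e)^nN_cN_d\Big[\kappa_{cd}T_{cd}+\kappa_{dc}T_{dc}+\sum_X\kappa_XS_X\Big]. \tag{7}
$$

The sums below run over all ways of dividing the photons into disjoint, possibly empty sets $A,B,C,D$. Let $P=p_b+K_B+P_d$ and $|\hat P\rangle=P|\eta]$, where $|\eta]$ is any fixed generic spinor. The lepton-exchange term is

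$$
\begin{aligned}
T_{cd}=4\langle ac\rangle\sum_{A,B,C,D}\ &\frac{E_{ac}(A;\hat P)\,E_{bd}(B;\hat P)\,w_c(C)\,w_d(D)}{\langle a\hat P\rangle\,P^2\,\langle\hat Pb\rangle}\\
&\times\Big(m_c^2\langle ac\rangle\langle d\hat P\rangle+P^2\langle ad\rangle\langle c|P_c|\eta]\Big)\Big(m_d^2\langle d\hat P\rangle-P^2\langle d|P_d|\eta]\Big),
\end{aligned} \tag{8}
$$

and $T_{dc}$ follows by $c\leftrightarrow d$. The boson-exchange term is

$$
\begin{aligned}
S_X=\frac{4}{\langle ba\rangle}\sum_{A,B,C,D}&E_{cd}(A;a)\,w_c(C)\,w_d(D)\,
\Big\{\langle da\rangle\langle ac\rangle\langle c|P_cP_d|d\rangle\big(m_X^2v_X(B)-u(B)\big)\\
&+\langle cd\rangle\,v_X(B)\big(m_c^2\langle ac\rangle\langle d|P_dP_X|a\rangle+m_d^2\langle da\rangle\langle a|P_XP_c|c\rangle\big)\Big\}.
\end{aligned} \tag{9}
$$

For the Higgs channels, take $d=H$ and let $X$ be of the same type as $c$. Then

$$
\mathcal M=(\sqrt2e)^n\,\kappa_HN_c\,\frac{2\langle ac\rangle}{\langle ab\rangle}\sum_{A,B,C}E_{cd}(A;a)\,v_X(B)\,w_c(C)\,\langle a|P_XP_c|c\rangle . \tag{10}
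$$

Here $Q_d=0$, with $\kappa_H=g^2m_W/\sqrt2$ for $WH$ and $\kappa_H=g_Zg_em_Z$ for $ZH$.

The $W\gamma$ channel has two cases. If all photons have the same helicity, we count them all in $n$ and find

$$
\mathcal M=(\sqrt2e)^n\,\frac{g\,m_W^2\,\langle ac\rangle^2}{\langle ab\rangle\,\langle c|p_c|c]}\;w^e_{-1,m_W}(p_c;\{1,\dots,n\}), \tag{11}
$$

where $|e\rangle$ is the spinor of the beam electron. If one photon $d$ has the opposite helicity, Eqs. (7)–(9) apply with $|d\rangle$ equal to its momentum spinor and with the replacements

$$
N_d\to\tfrac1{\sqrt2},\qquad m_d^2\to1,\qquad P_d|d\rangle\to|\xi],\qquad \langle d|P_d\to-[\xi| , \tag{12}
$$

for any $|\xi]$ with $[d\xi]=1$. Among three photons at least two share a helicity, so these two cases also give every amplitude of $e^-\gamma\to W^-\gamma\gamma\nu$.

A neutral leg has $w=0$ on nonempty sets. The $ZZ$ amplitude therefore has $2^{n+1}$ factorized terms in place of $(n+2)!$ diagrams. Sums over orderings remain only on $W$ lines. The dependence on $\eta$ and the poles at $\langle ci\rangle=0$ or $\langle di\rangle=0$ for massive legs cancel between terms, since each sum equals a set of Feynman diagrams.

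We have made three analytic checks.

1. For $n=0$ and $|\eta]=P|d\rangle$, Eq. (8) becomes $4\langle ac\rangle\langle c|p_cP|d\rangle\langle d|p_d|b]/P^2$. This is the lepton-exchange diagram after a Fierz transformation.

2. For $n=1$, Eq. (11) and its parity image give
$$\sum|\mathcal M|^2=-2g^2e^2\,\frac{\hat u}{\hat s}\,\frac{(\hat s-m_W^2)^2+(\hat u-m_W^2)^2}{(q^2-m_W^2)^2},\qquad \hat u=m_W^2-\hat s-q^2 .$$
This reproduces the radiation zero of $e\gamma\to W\nu$ and its asymptotic cross section $\pi\alpha^2/(x_{\rm w}m_W^2)$ [16].

3. Apply Eq. (12) at $n=0$ with $a=\nu$ and $|\xi]=|b]/[db]$. Then $T_{cd}=0$ and
$$S_W=\frac{4\langle da\rangle\langle c|p_c|b]^2}{[db]\,(m_W^2-q^2)} .$$
With this, Eq. (7) agrees with the parity image of Eq. (11) at $n=1$.

We now turn to the spin structure. Let $s_c$ and $s_d$ be the spin projections along the direction of lepton $a$, each measured in the rest frame of its own boson. For $WZ$, $WW$ and $ZZ$ production,

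$$
\mathcal M=0\qquad\text{whenever}\qquad\lambda_\gamma\,(s_c+s_d)>0 . \tag{13}
$$

The same rule holds for $WH$ and $ZH$ with $s_H=0$.

To prove it for $\lambda_\gamma=-1$, set $|c\rangle=|a\rangle+\zeta_c\,p_c|a]$, and similarly for $d$. The quantity $\mathcal M/(N_cN_d)$ is quadratic in each $\zeta$. The powers $\zeta^0,\zeta^1,\zeta^2$ select $s=-1,0,+1$.

Every term of Eqs. (8) and (9) contains two factors drawn from $\langle ac\rangle$, $\langle ad\rangle$ and $\langle cd\rangle$. Each of these vanishes at $\zeta_c=\zeta_d=0$, where the other factors are regular. Hence the coefficients of $1$, $\zeta_c$ and $\zeta_d$ are zero. Eq. (10) contains one such factor, which proves the Higgs case. Parity gives the result for $\lambda_\gamma=+1$.

The zero with both bosons transverse was shown by Coradeschi and Lodone [17]. They also found a zero with one longitudinal leg in purely bosonic amplitudes, and related identities follow from supersymmetry [18]. Eqs. (8) and (9) display all three zeros term by term.

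For beams of definite helicity, Eq. (13) removes three rows and three columns of the $9\times9$ spin density matrix. This imposes $81-36=45$ real constraints. They hold at every phase-space point, so they survive any photon spectrum and any cuts on the production kinematics. Unlike the event counts of Refs. [2,3], they can be tested without a prediction for the SM rate. In $WZ\nu$ and $WH\nu$ production only the photon needs to be polarized.

As an example, let $\vartheta_c$ be the angle between the decay fermion of $c$ and the spin axis. Let $\mathcal P_c=(g_L^2-g_R^2)/(g_L^2+g_R^2)$ be the analysing power of that decay. The distributions in $\cos\vartheta_c$ are

$$
\tfrac38\big(1+\cos^2\vartheta_c\mp2\mathcal P_c\cos\vartheta_c\big)\ \ \text{for } s_c=\pm1,\qquad \tfrac34\sin^2\vartheta_c\ \ \text{for } s_c=0 .
$$

The fraction of events in the state $(s_c,s_d)=(\lambda_\gamma,0)$ is therefore the following average over the full decay solid angles:

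$$
\Big\langle\Big(\frac{5\cos^2\vartheta_c-1}{2}-\frac{\lambda_\gamma\cos\vartheta_c}{\mathcal P_c}\Big)\big(2-5\cos^2\vartheta_d\big)\Big\rangle . \tag{14}
$$

It vanishes in the SM at tree level and in the narrow-width limit.

Anomalous couplings make it nonzero. Consider the quartic operators of Ref. [3],

$$
\mathcal L=-\frac{\pi\alpha}{4\Lambda^2}\Big(a_0\,F^{\mu\nu}F_{\mu\nu}W^j_\rho W^{j\rho}+a_c\,F^{\mu\rho}F_{\mu\sigma}W^j_\rho W^{j\sigma}\Big). \tag{15}
$$

In $e^-\gamma\to W^-W^+e^-$ they produce the state $(\lambda_\gamma,0)$ at the rate

$$
\frac{d\hat\sigma}{dM^2\,d|q^2|}=\frac{\alpha^3\,(a_0+a_c/4)^2}{64\,\Lambda^4}\;\frac{y^2M^2}{|q^2|\,m_W^2}\Big[\ln\frac{1+\beta}{1-\beta}-2\beta\Big]. \tag{16}
$$

Here $M$ is the mass of the pair and $\beta^2=1-4m_W^2/M^2$. The factor $y$ is 1 for $\lambda_e\lambda_\gamma>0$ and $1-(M^2+|q^2|)/\hat s$ otherwise. There is no SM term and no interference term. This observable is blind to the direction $a_c=-4a_0$.

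## IV. Conclusions

Eqs. (7)–(12) extend the boson-pair amplitudes of Ref. [2] to any number of like-helicity photons. They retain the boson masses neglected in Ref. [7]. They also exhibit spin zeros that hold at all energies and give null tests of the gauge-boson self-interactions.

The results have the following limits:

- They are at tree level. Loops, finite widths and hard photons of the opposite helicity can fill the zeros, and we have not estimated these effects.
- They set $m_e=0$, so a final electron must be kept away from the beam axis.
- For $n\ge2$ they give a complete set of helicities only for $W\gamma\gamma\nu$.

## Appendix

We use unitary gauge for the $W$ and $Z$ and take generic momenta. A field of charge $Q$ is a series $e^{ip\cdot x}\sum_Iz_If(I)$, where $z_I=\prod_{i\in I}z_i$. The covariant momentum $\Pi=-i\partial+Qe\mathcal A$ obeys the Leibniz rule with additive charges.

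The symbol $\int_I$ denotes the coefficient of $t_I=\prod_{i\in I}t_i$ in a neutral product whose momenta, including $K_I$, sum to zero. This coefficient is gauge invariant and allows integration by parts. We drop the subscript when $I$ contains all the photons.

Three properties of the field (2) are used throughout.

*Own gauge.* The Fierz identity $\langle r|\gamma^\mu|i]\gamma_\mu=2(|r\rangle[i|+|i]\langle r|)$ gives $\mathcal A|r\rangle=0$ and $\langle r|\mathcal A=0$. In gauge $r$, therefore, a $\Pi$ next to the spinor $r$ acts as the ordinary momentum. Also $\mathcal A^2=\partial\cdot\mathcal A=0$, so $m^2-\Pi^2$ maps the coefficients $f(I)$ to

$$
\big(m^2-(p+K_I)^2\big)f(I)-Q\sum_{i\in I}\frac{\langle r|p+K_I|i]}{\langle ri\rangle}\,f(I\setminus i).
$$

Separating the last photon in each ordering of Eq. (4) gives

$$
(m^2-\Pi^2)\,e^{ip\cdot x}\sum_Iz_I\,w^r_{Q,m}(p;I)=(m^2-p^2)\,e^{ip\cdot x}. \tag{A1}
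$$

*Change of gauge.* The Schouten identity gives $e\mathcal A^{(r)}-e\mathcal A^{(s)}=\sum_iz_i\sigma_i(r,s)k_i$. A field $\phi$ of charge $Q$ thus transforms as

$$
\phi^{(r)}=\phi^{(s)}\prod_i\big[1+Qz_i\sigma_i(s,r)\big]. \tag{A2}
$$

Moving two legs $x,y$ from their own gauges to gauge $r$ produces the factor $\sum_Iz_IE_{xy}(I;r)$.

*Self-duality.* The commutator $\mathcal C_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$ is proportional to the field strength, so $\partial^\mu\mathcal C_{\mu\nu}=0$. For any two angle spinors, photon $i$ contributes to $\langle\chi|\gamma^\mu\gamma^\nu|\chi'\rangle\mathcal C_{\mu\nu}$ in proportion to $[ii]=0$. Hence

$$
\langle\chi|\Pi\,\Pi|\chi'\rangle=\langle\chi\chi'\rangle\,\Pi^2 . \tag{A3}
$$

The antisymmetric tensors $\omega^\chi_{\mu\nu}=\langle\chi|\gamma_\mu\gamma_\nu|\chi\rangle$ span one duality eigenspace, and $\mathcal C$ lies in the other. They therefore commute with $\mathcal C$ as matrices.

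### 1. Wave functions

The free wave operators are invertible at the momenta $p+K_I$ with $I\neq\emptyset$. A solution in the background is thus fixed by its $z$-independent term.

Let $\phi_a$ equal $e^{ip_a\cdot x}$ in gauge $a$, and let $\phi_b$ equal $e^{ip_b\cdot x}$ in gauge $b$. Then $\Pi\phi_a|a\rangle=\Pi\phi_b|b\rangle=0$, and Eq. (A3) gives $\Pi^2\phi_b=0$. The two lepton wave functions are therefore

$$
\langle a|\phi_a,\qquad |\psi_b]=\frac{\Pi\phi_b|\chi\rangle}{\langle b\chi\rangle}. \tag{A4}
$$

The second solves the Dirac equation by Eq. (A3). It does not depend on $\chi$, because $\Pi\phi_b|b\rangle=0$.

A vector field coupled to a current $j$ obeys $\mathcal OV=-j$, where the linearized Yang–Mills operator is

$$
(\mathcal OV)_\mu=(m^2-\Pi^2)V_\mu+\Pi_\mu\,\Pi\cdot V-2\,\mathcal C_{\mu\nu}V^\nu .
$$

For a scalar $\Phi$, define $V_\mu[\chi,\Phi]=\omega^\chi_{\mu\nu}\Pi^\nu\Phi$. Eq. (A3) gives $\Pi\cdot V=0$. We also have $\Pi^2\Pi_\mu=\Pi_\mu\Pi^2-2\mathcal C_{\mu\nu}\Pi^\nu$. Since $\omega^\chi$ commutes with $\mathcal C$, the two terms containing $\mathcal C$ cancel, and

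$$
\mathcal O\,V[\chi,\Phi]=V\big[\chi,(m^2-\Pi^2)\Phi\big]. \tag{A5}
$$

By Eq. (A1), the wave function of boson $c$ is $N_cV_c$ with $V_c=V[c,\Phi_c]$. Here $\Phi_c=e^{ip_c\cdot x}\sum_Cz_Cw_c(C)$ in gauge $c$, and $\Pi^2\Phi_c=m_c^2\Phi_c$. The same holds for $d$.

The Fierz identity gives

$$
\gamma^\mu V_\mu[\chi,\Phi]=2\,\Pi\Phi\,|\chi\rangle\langle\chi|-2\,|\chi\rangle\langle\chi|\,\Pi\Phi . \tag{A6}
$$

Choosing $\chi=a$ in Eq. (A4), we find that the lepton current is also of this type:

$$
J_\mu=\phi_a\langle a|\gamma_\mu|\psi_b]=\frac{V_\mu[a,\phi_a\phi_b]}{\langle ba\rangle} .
$$

By Eq. (A5), the propagator of $X$ acts on it as a scalar propagator:

$$
\mathcal O^{-1}J=V[a,\Phi_X],\qquad (m_X^2-\Pi^2)\Phi_X=\frac{\phi_a\phi_b}{\langle ba\rangle}. \tag{A7}
$$

For $X=\gamma$ this is the Lorenz-gauge solution. In gauge $a$, Eqs. (A2) and (A1) show that $\phi_a\phi_b$ has coefficients $u(B)$ and that $\Phi_X$ has coefficients $v_X(B)/\langle ba\rangle$.

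### 2. Lepton exchange

Let $\tau_x$ be the matrix that couples boson $x$ to the leptons. It is $gT^\pm/\sqrt2$ for an outgoing $W^\mp$, $g_Z(T_3-Qx_{\rm w})$ for the $Z$, and $eQ$ for the photon. Massless leptons do not couple to the Higgs boson. The only gauge-boson pair diagrams in the background are thus two lepton exchanges and the vector exchanges.

The first lepton exchange has coupling $\kappa_{cd}=(\tau_c\tau_d)_{ab}$ and kinematic factor

$$
T_{cd}=\int\phi_a\langle a|V_c\,(\gamma\cdot\Pi)^{-1}\,V_d|\psi_b] .
$$

Eq. (A6) gives $V_d|\psi_b]=-2|d\rangle\rho$ with $\rho=\langle d|\Pi\Phi_d|\psi_b]$. By Eq. (A3), $(\gamma\cdot\Pi)^{-1}|d\rangle\rho=\Pi\Theta|d\rangle$, where $\Pi^2\Theta=\rho$. Applying Eq. (A6) to $V_c$ as well,

$$
T_{cd}=4\langle ac\rangle\int\phi_a\,\langle c|\Pi\Phi_c\;\Pi\Theta|d\rangle . \tag{A8}
$$

We now solve for $\Theta$. Put $P_I=p_b+p_d+K_I$. Let $\varphi_I$ be the field of charge $Q_b+Q_d$ that equals $e^{iP_I\cdot x}$ in gauge $\hat P_I$. It satisfies

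$$
\Pi\varphi_I|\hat P_I\rangle=P_I^2\,|\eta]\,\varphi_I . \tag{A9}
$$

Let $R_I(\rho)$ be the coefficient of $t_Ie^{iP_I\cdot x}$ in $\rho$, evaluated in gauge $\hat P_I$. We claim that

$$
\Theta=\sum_I\frac{R_I(\rho)}{P_I^2}\;t_I\,\varphi_I . \tag{A10}
$$

By Eq. (A2), $R_I(\rho)$ equals the coefficient $\rho(I)$ in any fixed gauge plus contributions from proper subsets of $I$. The numbers $R_I(\rho)$ therefore determine $\rho$, and it suffices to show

$$
R_{I'}(\Pi^2\,t_I\varphi_I)=P_I^2\,\delta_{II'} .
$$

This is immediate for $I'=I$. For $I'\ne I$, Eqs. (A3) and (A9) give

$$
\langle\hat P_{I'}\hat P_I\rangle\,\Pi^2\varphi_I=P_I^2\,\langle\hat P_{I'}|\Pi\varphi_I|\eta] .
$$

Multiply by $t_I$ and apply $R_{I'}$. In gauge $\hat P_{I'}$ the operator $\Pi$ on the right becomes $P_{I'}$, and $\langle\hat P_{I'}|P_{I'}|\eta]=\langle\hat P_{I'}\hat P_{I'}\rangle=0$. The bracket on the left is generically nonzero, so Eq. (A10) follows.

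It remains to evaluate the two ends of the propagator. Write $P=P_I$, and let $\bar\varphi_I=1/\varphi_I$, so that $R_I(\rho)=\int_I\bar\varphi_I\rho$. Take $\chi=\hat P$ in Eq. (A4) and move $\Pi$ off $\phi_b$ by parts. Using Eq. (A3) and $\Pi\bar\varphi_I|\hat P\rangle=-P^2|\eta]\bar\varphi_I$, we obtain

$$
R_I(\rho)=\frac1{\langle\hat Pb\rangle}\int_I\bar\varphi_I\,\phi_b\Big(m_d^2\langle d\hat P\rangle\Phi_d-P^2\langle d|\Pi\Phi_d|\eta]\Big). \tag{A11}
$$

At the other end, use the Schouten identity

$$
\langle a\hat P\rangle|d\rangle=\langle d\hat P\rangle|a\rangle+\langle ad\rangle|\hat P\rangle .
$$

In the first term, $\phi_a\,\Pi\varphi_I|a\rangle=\Pi(\phi_a\varphi_I)|a\rangle$, and we integrate by parts. In the second we apply Eq. (A9). With $\bar I$ the complement of $I$, the result is

$$
\int_{\bar I}\phi_a\langle c|\Pi\Phi_c\,\Pi\varphi_I|d\rangle=\frac1{\langle a\hat P\rangle}\int_{\bar I}\varphi_I\,\phi_a\Big(m_c^2\langle ac\rangle\langle d\hat P\rangle\Phi_c+P^2\langle ad\rangle\langle c|\Pi\Phi_c|\eta]\Big). \tag{A12}
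$$

Each remaining $\Pi$ stands next to the spinor of its own leg, so in that leg's gauge it equals $P_c$ or $P_d$. Moving all four legs to gauge $\hat P$ supplies the factors $E_{ac}$ and $E_{bd}$. Setting $I=B\cup D$ and $\bar I=A\cup C$ gives Eq. (8).

### 3. Gauge-boson exchange

For three vector fields with isospin directions $\mathbf n_1,\mathbf n_2,\mathbf n_3$, the trilinear Yang–Mills term is $-ig\,\mathbf n_1\cdot(\mathbf n_2\times\mathbf n_3)\,Y$, where

$$
Y=\sum_{\rm cyclic}G_{1\mu\nu}V_2^\mu V_3^\nu,\qquad G_{\mu\nu}=\Pi_\mu V_\nu-\Pi_\nu V_\mu .
$$

The quartic vertices with a background photon are contained in $\Pi$. The exchanged field is $-(\tau_X)_{ab}\,\mathcal O^{-1}J$, with isospin direction $\mathbf n_X^*$. Its contribution is therefore $\kappa_XS_X$, with

$$
\kappa_X=ig\,\mathbf n_X^*\cdot(\mathbf n_c\times\mathbf n_d)\,(\tau_X)_{ab},\qquad S_X=\int Y\big(V[a,\Phi_X],V_c,V_d\big).
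$$

The directions are $(1,\pm i,0)/\sqrt2$ for $W^\mp$, $(0,0,\cos\theta_{\rm w})$ for $Z$ and $(0,0,\sin\theta_{\rm w})$ for $\gamma$. They give the values of $\kappa_X$ in Sec. II.

Replacing each $G$ in $Y$ by its dual gives a multiple of $\partial_\mu(\varepsilon^{\mu\nu\rho\sigma}V_{1\nu}V_{2\rho}V_{3\sigma})$, which drops out under $\int$. We may thus replace $G$ by $2G^-$, where $G^-$ is its part in the span of the tensors $\omega$.

For $V[\chi,\Phi]$ and any spinor $\chi'$, Eqs. (A6) and (A3) and the Fierz identity give

$$
\omega^{\chi'}_{\mu\nu}G^{\mu\nu}=2\langle\chi'|\Pi\,V|\chi'\rangle=-4\langle\chi'\chi\rangle^2\,\Pi^2\Phi,\qquad
\omega^{\chi'}_{\mu\nu}\,\omega^{\chi\,\mu\nu}=8\langle\chi'\chi\rangle^2 .
$$

Hence $2G^-=-\omega^\chi\,\Pi^2\Phi$. Evaluating $\langle\chi_1|V_2V_3|\chi_1\rangle$ with Eq. (A6), we find

$$
\int Y=4\int\sum_{\rm cyclic}\langle\chi_3\chi_1\rangle\langle\chi_1\chi_2\rangle\,(\Pi^2\Phi_1)\,\langle\chi_2|\Pi\Phi_2\;\Pi\Phi_3|\chi_3\rangle . \tag{A13}
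$$

Set $(\chi_1,\chi_2,\chi_3)=(a,c,d)$. Eliminate $\Pi^2$ with Eq. (A7) and the mass-shell equations of $c$ and $d$. Each remaining $\Pi$ again stands next to its own spinor and becomes $P_X$, $P_c$ or $P_d$. Moving $c$ and $d$ to gauge $a$ supplies $E_{cd}(A;a)$, which proves Eq. (9).

### 4. The $WH$, $ZH$ and $W\gamma$ channels

Eq. (A6) implies

$$
V[a,\Phi]\cdot V_c=2\langle ac\rangle\,\langle a|\Pi\Phi\;\Pi\Phi_c|c\rangle . \tag{A14}
$$

Higgs production has a single background diagram, $-\kappa_HN_c\int e^{ip_H\cdot x}\,V[a,\Phi_X]\cdot V_c$. Evaluating it as above gives Eq. (10).

For single-$W$ production, Eq. (A14) and one integration by parts give

$$
\int J\cdot V_c=\frac{2m_W^2\langle ac\rangle^2}{\langle ab\rangle}\int\phi_a\phi_b\Phi_c .
$$

In the gauge of the beam electron, both $\phi_a$ and $\phi_b$ are plane waves, because the neutrino is neutral. Eq. (A1) then gives Eq. (11), after multiplication by $(\sqrt2e)^ngN_c/\sqrt2$.

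For Eq. (12), give the neutral leg $d$ the momentum $p_d=k+m_d^2\,k'/(2k\cdot k')$, with $k$ and $k'$ null. Choose $|d\rangle=|k\rangle$. Then

$$
p_d|d\rangle=m_d^2\,|\xi],\qquad |\xi]=\frac{|k']}{[kk']},\qquad N_d=\frac1{\sqrt2\,m_d^2} .
$$

The vector (5) equals $\langle k|\gamma^\mu|\xi]/\sqrt2$, the negative-helicity polarization. Every term of Eqs. (8) and (9) contains exactly one factor $m_d^2$, $P_d|d\rangle$ or $\langle d|P_d$. The limit $m_d\to0$ therefore gives Eq. (12).

### 5. Anomalous quartic coupling

The operators (15) add one diagram, in which the beam photon, with field strength $F_1$, meets a virtual photon, with field strength $F_*$. By parity it suffices to take $\lambda_\gamma=-1$. The state $(-1,0)$ has $|c\rangle=|a\rangle$ and $\epsilon_d=p_d/m_W-m_W\,p_a/(p_a\cdot p_d)$. Its SM amplitude vanishes by Eq. (13).

By Eq. (A7), the virtual photon has the form $V[a,\cdot\,]$, so $F_*^-\propto\omega^a$. This tensor commutes with $F_1$, and it annihilates $\epsilon_c\propto\omega^ap_c$ because $\omega^a\omega^a=0$. It therefore does not contribute. The remaining part of $F_*$ has the same duality as $F_1$, so their symmetrized product is proportional to the metric. Thus $a_c$ enters only through a trace, and

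$$
\mathcal M=-\frac{\pi\alpha}{\Lambda^2}\Big(a_0+\frac{a_c}4\Big)\,F_1^{\mu\nu}F_{*\mu\nu}\;\epsilon_c\cdot\epsilon_d .
$$

In gauge $a$ the polarization $\epsilon_1$ is orthogonal to the current $\langle a|\gamma_\mu|b]$. This gives

$$
|F_1^{\mu\nu}F_{*\mu\nu}|^2=\Big|\frac{2e}{q^2}\,\langle a|k_1|b]\;q\cdot\epsilon_1\Big|^2=\frac{2e^2\,(2k_1\cdot p_b)^2}{|q^2|}=\frac{2e^2y^2\hat s^2}{|q^2|}.
$$

Let $\theta$ be the angle between $c$ and lepton $a$ in the rest frame of the pair. Since $\epsilon_c\cdot p_a=0$,

$$
|\epsilon_c\cdot\epsilon_d|^2=\frac{|\langle a|p_dp_c|a\rangle|^2}{2m_W^2\,(2p_a\cdot p_c)^2}=\frac{M^2}{2m_W^2}\,\frac{\beta^2\sin^2\theta}{(1-\beta\cos\theta)^2}.
$$

The last fraction averages over $\cos\theta$ to $\beta^{-1}\ln\frac{1+\beta}{1-\beta}-2$. The flux and the remaining phase space contribute $\beta\,dM^2\,d|q^2|/(256\pi^3\hat s^2)$. Multiplying these factors gives Eq. (16).
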